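# Coloring graphs that exclude a long path and one more induced subgraph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all graphs $F$ by how coloring behaves on graphs that contain neither $F$ nor a long path as an induced subgraph. For all large $t$ and $k$, List $k$-Coloring on $(P_t,F)$-free graphs is solvable in quasi-polynomial time if $F$ is an induced subgraph of a disjoint union of three-vertex paths, or of a biclique with a leaf attached to every vertex. For every other $F$ it is NP-complete. For all large $t$, we also determine exactly which $F$ leave only finitely many $k$-vertex-critical $(P_t,F)$-free graphs for every $k$.

Both classifications rest on a Gyárfás-type decomposition in which minimal non-colorable subgraphs take the place of connected components. It shows that every large minimal obstruction to list $k$-coloring contains a long path, a large half-graph, or a large biclique with a leaf at every vertex.

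**Keywords:** list coloring, critical graph, Gyárfás path, half-graph

## 1. Introduction

### 1.1. Background and the main results

**List coloring.** In List $k$-Coloring, each vertex of a graph has a list of colors from $[k]=\{1,\dots,k\}$, and one asks for a proper coloring from the lists. A long-running program studies this problem on graphs with one or two forbidden induced subgraphs; see the survey [12].

For one forbidden graph $F$ and $k\ge5$, the classification was completed by Chudnovsky, Hajebi and Spirkl [7]. The problem is polynomial if $F$ is an induced subgraph of $rP_3$ or $P_5+rP_1$ for some $r$, and NP-complete otherwise. In particular, excluding a long path is not enough for tractability. It is enough if one also excludes a biclique [13] or a once-subdivided star [4]. It is not enough if one also excludes a triangle [17].

**Critical graphs.** A graph is *$k$-vertex-critical* if it has chromatic number $k$ and deleting any vertex lowers this number. If a hereditary class has finitely many $(k+1)$-vertex-critical graphs, then non-$k$-colorability in the class has certificates of constant size.

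For one forbidden graph, the last open case of this finiteness question was $P_4+rP_1$, recently settled by Rzążewski [22]. For two forbidden graphs, most work concerns $(P_5,F)$-free graphs [2, 5, 18]. For paths of arbitrary length, Kamiński and Pstrucha [19] proved finiteness when the second graph is a biclique.

**A path and a second graph.** These results leave the following question.

> **Problem.** For which graphs $F$ is List $k$-Coloring tractable on $(P_t,F)$-free graphs for all $t$ and $k$? For which $F$ are there finitely many $k$-vertex-critical $(P_t,F)$-free graphs for all $t$ and $k$?

We answer both parts, taking quasi-polynomial time as the notion of tractability. Two graphs appear in the answers.

- $M_r$ is obtained from $K_{r,r}$ by attaching one leaf to every vertex.
- $D_r$ is obtained from $K_{r,r}$ by attaching a leaf to just one vertex of each side, and then adding $r$ isolated vertices.

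Below, $t_0$ is an absolute constant.

**Theorem 1.1.** *Let $F$ be a graph.*

1. *If $F$ is an induced subgraph of $rP_3$ or $M_r$ for some $r$, then for all $t$ and $k$, List $k$-Coloring on $(P_t,F)$-free graphs is solvable in time $n^{O(\log^2 n)}$.*
2. *Otherwise it is NP-complete for all $t\ge t_0$ and $k\ge 29$.*

**Theorem 1.2.** *Let $F$ be a graph.*

1. *If $F$ is an induced subgraph of $D_r$ for some $r$, then for all $t$ and $k$ there are finitely many $k$-vertex-critical $(P_t,F)$-free graphs. The same holds for minimal obstructions to list $k$-coloring.*
2. *Otherwise, for all $t\ge t_0$, there are infinitely many $5$-vertex-critical $(P_t,F)$-free graphs.*

The graphs $M_r$ contain all bicliques, all once-subdivided stars, and all graphs $P_5+sP_1$. Theorem 1.1 thus identifies the common generalization of these tractable cases. Our algorithm for $M_r$ is only quasi-polynomial, whereas those special cases are known to be polynomial. We have not optimized $t_0$ or $29$.

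### 1.2. Graph-theoretic statements

The *half-graph* $H_r$ is the bipartite graph on $a_1,\dots,a_r,b_1,\dots,b_r$ in which $a_ib_j$ is an edge exactly when $i\le j$. A *minimal $k$-obstruction* is a graph with lists from $[k]$ that is not colorable, but becomes colorable after deleting any vertex. Every $(k+1)$-vertex-critical graph with full lists is one.

**Theorem 1.3.** *For all $k,r,t$ there is $N$ such that every minimal $k$-obstruction with at least $N$ vertices contains $P_t$, $H_r$ or $M_r$ as an induced subgraph.*

None of the three outcomes can be dropped, even for $5$-vertex-critical graphs; see Section 6. The proof goes through the following notion.

**Definition 1.1.** A *$k$-chain* is a path $v_1\dots v_m$, not necessarily induced, with labels $c_1,\dots,c_m\in[k]$ that satisfy this condition: whenever $i<j$ and $c_i=c_j$, the vertex $v_i$ is adjacent neither to $v_j$ nor, if $j<m$, to $v_{j+1}$. The chain is *strict* if for all such $i,j$ the vertex $v_{i+1}$ is also non-adjacent to $v_j$.

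Chains decide the finiteness question for lists in every hereditary class.

**Theorem 1.4.** *A hereditary class $\mathscr C$ has finitely many minimal $k$-obstructions for every $k$ if, and only if, for every $k$ the $k$-chains in graphs of $\mathscr C$ have bounded length.*

Our method comes from the work of Ossona de Mendez, Pilipczuk and Siebertz on shrubdepth [20]. They organize Gyárfás' path argument [14] into a recursive decomposition. Each piece is attached by a *hook*, successive hooks form an induced path, and an excluded half-graph limits the recursion.

We use this recursion twice. First we run it on minimal obstructions instead of components, and the hooks form a chain. Then we run it on the intervals of a chain. If it stalls, many nested hooks produce a half-graph or $M_r$. The theorems of [20] do not apply here, since we exclude neither complements of paths nor semi-induced subgraphs.

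Chains are a relaxation of the *propagation paths* of Chudnovsky, Goedgebeur, Schaudt and Zhong [6], which were defined for three colors and lists of size at most two. Lemma 3.1 refines the fact, due to Alon, Krivelevich and Seymour [1], that critical graphs have paths of logarithmic length. Theorem 1.3 is a relative of the theorem of Galvin, Rival and Sands [10] that a long path forces a long induced path or a large biclique.

Our lower bounds use a familiar device: adding edges between vertices with disjoint lists destroys induced paths without changing the colorings; see, e.g., [8, 17].

### 1.3. Other corollaries

The *chair* is a claw with one edge subdivided, and the *banner* is $C_4$ with one leaf. Both are induced subgraphs of $D_3$, so Theorem 1.2 gives the following.

**Corollary 1.1.** *For all $t$ and $k$, there are finitely many $k$-vertex-critical $(P_t,\mathrm{chair})$-free graphs, and finitely many $k$-vertex-critical $(P_t,\mathrm{banner})$-free graphs.*

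For the chair, the case $t=5$ is a recent theorem of Jooken [18]. Theorem 1.2 also contains the finiteness results of [19] and [22] quoted above, although with much weaker bounds than [22]. The next statement was proved for $F_0=P_5$ by Beaton and Cameron [2].

**Corollary 1.2.** *Let $F_0$ be $P_5+sP_1$ with $s\ge0$, or $sP_2$ with $s\ge2$. Let $F$ be bipartite and $k\ge5$. There are finitely many $k$-vertex-critical $(F_0,F)$-free graphs if, and only if, $F$ is $2P_2$-free.*

*Proof.* For large $t$ and $r$, both $P_t$ and $M_r$ contain $F_0$. A bipartite $2P_2$-free graph has nested neighborhoods on each side, so it is an induced subgraph of a half-graph. Hence Theorem 1.3 gives sufficiency. Necessity follows from Fact 2.1(e) below, as $F_0$ contains $2P_2$. ∎

## 2. Preliminaries

**Graph notation.** Graphs are finite and simple. We say that $G$ *contains* $F$ if $F$ is isomorphic to an induced subgraph of $G$, and that $G$ is *$F$-free* otherwise. We write $P_t$ for the path on $t$ vertices and $+$ for disjoint union. Two vertex sets are *complete* if all edges between them are present, and *anticomplete* if none is. In $M_r$, the sides of the biclique are $x_1,\dots,x_r$ and $y_1,\dots,y_r$, and the corresponding leaves are $x_i'$ and $y_j'$.

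**Known results.** We use the following.

**Fact 2.1.**

- (a) *For fixed $t$, a maximum independent set in a $P_t$-free graph can be found in time $n^{O(\log^2 n)}$* ([21], improving on [11]).
- (b) *For fixed $k$ and $r$, List $k$-Coloring is polynomial on $rP_3$-free graphs* [7].
- (c) *$5$-Coloring is NP-complete on $P_6$-free graphs* [16].
- (d) *Satisfiability is NP-complete for formulas in which every clause has three literals and every literal occurs exactly twice* [3].
- (e) *For every $k\ge5$ there are infinitely many $k$-vertex-critical $2P_2$-free graphs* [15].

**Tailed bicliques.** A *tailed biclique* is $K_1$, or a graph obtained from a complete bipartite graph with non-empty sides by attaching at most one pendant path to each vertex. Paths and subdivided stars are examples.

We need two graphs on six vertices. Start with a path $aba'$ and a disjoint path $zpq$.

- Adding the edge $zb$ gives the tree $S$, a subdivided claw with legs of lengths $1,1,3$.
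- Adding instead the edges $za$ and $za'$ gives $Q$, a four-cycle with a pendant path of length two.

**Lemma 2.1.** *Suppose that every component of $F$ is a tailed biclique, and that $F$ contains none of*
$$P_6,\quad P_4+P_2,\quad K_{1,3}+P_2,\quad C_4+P_2,\quad S,\quad Q.$$
*Then $F$ is an induced subgraph of $rP_3$ or $M_r$ for some $r$. If $F$ is moreover $2P_2$-free, then it is an induced subgraph of some $D_r$.*

*Proof.* If all components have at most three vertices, then $F$ is an induced subgraph of some $rP_3$. Otherwise some component $K$ contains $P_4$, $K_{1,3}$ or $C_4$, and so all other components are single vertices.

Suppose the biclique underlying $K$ has a side of size one. Then $K$ is a path or a subdivided star with at least three legs. As $P_6$ and $S$ are excluded, $K$ is an induced subgraph of a once-subdivided star, and hence of some $M_r$.

If both sides have size at least two, then every pendant path has length at most one, because $Q$ is excluded. Again $K$ is an induced subgraph of some $M_r$. In both cases, after increasing $r$, unused leaves supply the isolated vertices of $F$.

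Now let $F$ be $2P_2$-free. If it lies in $rP_3$, it has at most one non-trivial component, and the claim is clear. If it lies in $M_r$, it uses at most one edge $x_ix_i'$ and at most one edge $y_jy_j'$. All other leaves it uses are isolated in $F$. Hence it lies in $D_{2r}$. ∎

## 3. Chains: proof of Theorem 1.4

We first extract a chain from a large obstruction. At each step we color one vertex and pass to a large minimal obstruction in what remains.

**Lemma 3.1.** *Every minimal $k$-obstruction $(G,L)$ with at least $(k+1)^m$ vertices has a $k$-chain on $m$ vertices.*

*Proof.* We construct minimal obstructions $(G_i,L_i)$, vertices $v_i\in V(G_i)$ and colors $c_i$, maintaining two properties:

- $G_i$ is an induced subgraph of $G-\{v_1,\dots,v_{i-1}\}$ with $n_i\ge(k+1)^{m-i+1}$ vertices;
- $L_i(u)$ is obtained from $L(u)$ by deleting every $c_j$ such that $j<i$ and $v_j$ is adjacent to $u$.

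Start with $(G_1,L_1)=(G,L)$ and any vertex $v_1$.

Let $i\le m$. Since $n_i\ge2$, minimality implies that $L_i(v_i)$ is non-empty. For $c\in L_i(v_i)$, let $L^c$ be obtained from $L_i$ by deleting $c$ from the lists of the neighbors of $v_i$. Then $(G_i-v_i,L^c)$ is not colorable, so it contains a minimal obstruction $(O_c,L^c)$.

The vertex $v_i$ and the graphs $O_c$ together induce a graph that is not $L_i$-colorable. By minimality, they cover $G_i$. Hence some $O_c$ has at least $(n_i-1)/k\ge n_i/(k+1)$ vertices. Put $c_i=c$ and $(G_{i+1},L_{i+1})=(O_c,L^c)$.

As a proper induced subgraph of $G_i$, the graph $O_c$ is $L_i$-colorable. So $L^c$ and $L_i$ differ on some vertex of $O_c$, which we take as $v_{i+1}$. This vertex is adjacent to $v_i$, and $c_i\in L_i(v_{i+1})$.

Finally, suppose $i<j\le m$ and $c_i=c_j$. This color belongs to both $L_j(v_j)$ and $L_j(v_{j+1})$. By the second property, neither $v_j$ nor $v_{j+1}$ is adjacent to $v_i$. ∎

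Conversely, every chain is an obstruction once we allow more colors.

**Lemma 3.2.** *If $v_1\dots v_m$ is a $k$-chain and $m\ge2$, then the graph induced by its vertices, with suitable lists, is a minimal $k^2$-obstruction.*

*Proof.* Put $d_i=(c_i,c_{i+1})$ for $i<m$. Assign the lists $L(v_1)=\{d_1\}$, $L(v_m)=\{d_{m-1}\}$, and $L(v_i)=\{d_{i-1},d_i\}$ for $1<i<m$. In any coloring, $v_i$ must get $d_i$ for $i=1,\dots,m-1$ in turn, which leaves no color for $v_m$.

Now delete $v_s$. Color $v_i$ with $d_i$ for $i<s$, and with $d_{i-1}$ for $i>s$. Suppose $v_i$ and $v_j$ get the same color, where $i<j$. If both lie on the same side of $v_s$, then $c_i=c_j$. Otherwise $i<j-1$ and $c_i=c_{j-1}$. In both cases they are non-adjacent by Definition 1.1. ∎

*Proof of Theorem 1.4.* If $k$-chains have bounded length, then minimal $k$-obstructions have bounded size by Lemma 3.1. If $k$-chains are arbitrarily long for some $k$, then Lemma 3.2 gives arbitrarily large minimal $k^2$-obstructions, and they lie in $\mathscr C$ because $\mathscr C$ is hereditary. ∎

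## 4. Analyzing long chains: proof of Theorem 1.3

Fix $k$ and $r$. Call a $k$-chain *admissible* if the graph it induces is $M_r$-free and, in addition, that graph is $H_r$-free or the chain is strict. An *interval* is a non-empty set of consecutive vertices of a chain. An interval of an admissible chain is again an admissible chain.

We shall show that long admissible chains contain long induced paths. The following definition imitates a branch of the Gyárfás decomposition of [20].

**Definition 4.1.** An interval $I$ of a chain *has depth $s$* if there is an induced path $p_1\dots p_s$, formed by vertices of the chain that precede $I$, such that $p_s$ is the immediate predecessor of $I$ and $\{p_1,\dots,p_{s-1}\}$ is anticomplete to $I$. We call $p_s$ the *hook* of $I$.

**Lemma 4.1.** *Suppose $I$ has depth $s$ and contains $w$ consecutive non-neighbors of its hook. Then some interval with at least $w$ vertices has depth $s+1$.*

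*Proof.* Extend these $w$ vertices to a maximal interval $J\subseteq I$ of non-neighbors of $p_s$. The first vertex of $I$ is adjacent to $p_s$. So the predecessor $p_{s+1}$ of $J$ lies in $I$, and it is adjacent to $p_s$ by maximality. The path $p_1\dots p_{s+1}$ witnesses that $J$ has depth $s+1$. ∎

The next lemma finds the non-neighbors required by Lemma 4.1. This is where $H_r$ and $M_r$ arise.

**Lemma 4.2.** *For every $w$ there is $R$ with the following property. Let $W_1,\dots,W_R$ be disjoint intervals of an admissible chain, listed from left to right, each with $w$ vertices. Then for some $i<j$, the first vertex of $W_i$ has no neighbor in $W_j$.*

*Proof.* Suppose not. Write $u_i^a$ for the $a$-th vertex of $W_i$. If $R$ is large enough, the pigeonhole principle and Ramsey's theorem let us keep $2r$ intervals, renamed $W_1,\dots,W_{2r}$, such that:

- all of them have the same sequence of labels;
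- for $i<j$, the adjacency of $u_i^a$ and $u_j^b$ depends only on $(a,b)$.

Denote this adjacency by $f(a,b)\in\{0,1\}$. By Definition 1.1, we have $f(a,a)=0$ for all $a$, and $f(a,a+1)=0$ for $a<w$. By our assumption, $f$ is not identically zero. Choose $a<b$, with $b-a$ minimum, such that $f(a,b)=1$ or $f(b,a)=1$.

Suppose $b=a+1$. Then $f(a+1,a)=1$, so the chain is not strict. Moreover, $u_i^{a+1}$ is adjacent to $u_j^a$ exactly when $i\le j$, where the case $i=j$ is an edge of the chain. The vertices in each of these two positions form an independent set. So they induce $H_{2r}$, contradicting admissibility.

Suppose $b\ge a+2$. Split $[2r]$ into its two halves, and name them $A$ and $B$ so that $u_i^a$ is adjacent to $u_j^b$ for all $i\in A$ and $j\in B$. Put
$$x_i=u_i^a,\quad x_i'=u_i^{a+1}\quad(i\in A),\qquad y_j=u_j^b,\quad y_j'=u_j^{b-1}\quad(j\in B).$$
The pairs $x_ix_i'$, $y_jy_j'$ and $x_iy_j$ are edges. Any other two of these vertices lie in different intervals, in positions that differ by less than $b-a$. They are therefore non-adjacent. We have found $M_r$, again a contradiction. ∎

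**Lemma 4.3.** *For all $s,w\ge1$ there is $N(s,w)$ such that every admissible chain with at least $N(s,w)$ vertices has an interval of depth $s$ with at least $w$ vertices. In particular, every admissible chain with at least $N(t,1)$ vertices contains $P_t$.*

*Proof.* We use induction on $s$, for all $w$ simultaneously. For $s=1$, take $N(1,w)=w+1$.

For the step from $s$ to $s+1$, let $R$ be given by Lemma 4.2 for $w$. Define
$$n_R=w,\qquad n_{j-1}=w+N(s,n_j)\quad(1\le j\le R),\qquad N(s+1,w)=n_0.$$
Let $I_0$ be an admissible chain with at least $n_0$ vertices. For $j=1,\dots,R$, apply the induction hypothesis to $I_{j-1}$ with its first $w$ vertices removed. This gives an interval $I_j$ of depth $s$ with at least $n_j$ vertices. Both $I_j$ and its hook $h_j$ lie in $I_{j-1}$, after its first $w$ vertices.

Let $W_j$ consist of $h_j$ and the next $w-1$ vertices. The intervals $W_1,\dots,W_R$ are disjoint and ordered from left to right, and $W_j\subseteq I_i$ whenever $i<j$. By Lemma 4.2, there are $i<j$ such that $h_i$ has no neighbor in $W_j$. Applying Lemma 4.1 to $I_i$ completes the induction. ∎

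*Proof of Theorem 1.3.* Take $N=(k+1)^{N(t,1)}$. By Lemma 3.1, the obstruction has a $k$-chain on $N(t,1)$ vertices. If it contains neither $H_r$ nor $M_r$, this chain is admissible, and Lemma 4.3 gives $P_t$. ∎

For strict chains we did not need to exclude half-graphs. This yields the algorithm.

**Lemma 4.4.** *For fixed $k,r,t$, List $k$-Coloring on $(P_t,M_r)$-free graphs is solvable in time $n^{O(\log^2 n)}$.*

*Proof.* We use the standard reduction to independent sets. Given $(G,L)$, let $G^*$ have the vertices $(v,c)$ with $c\in L(v)$. Join $(v,c)$ to $(v,c')$ whenever $c\ne c'$, and join $(u,c)$ to $(v,c)$ whenever $uv\in E(G)$. Then $(G,L)$ is colorable exactly when $G^*$ has an independent set of size $|V(G)|$. By Fact 2.1(a), it suffices to bound the length of induced paths in $G^*$.

Let $P$ be such a path. Vertices with the same first coordinate form a clique. So $P$ contains at most two of them, and if it contains two, they are consecutive. The first coordinates along $P$ thus give a path $v_1\dots v_{m+1}$ in $G$ with $m+1\ge |V(P)|/2$. For each $i\le m$, there is a color $d_i$ such that $(v_i,d_i)(v_{i+1},d_i)$ is an edge of $P$.

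If $j\ge i+3$ and $d_i=d_j$, then $\{v_i,v_{i+1}\}$ is anticomplete to $\{v_j,v_{j+1}\}$ in $G$, because $P$ is induced. Hence the labels $(d_i,\ i\bmod 3)$ make $v_1\dots v_m$ a strict $3k$-chain. As $G$ is $M_r$-free, this chain is admissible. As $G$ is $P_t$-free, Lemma 4.3, applied with $3k$ labels, bounds $m$. ∎

## 5. Constructing hard instances

Let $c_0,\dots,c_m$ be a sequence of colors in which consecutive terms differ. A *conductor* from $u$ to $v$ with this sequence is a path $uw_1\dots w_mv$, where the $w_i$ are new vertices and $L(w_i)=\{c_{i-1},c_i\}$. We always require $c_1\notin L(u)$ and $c_{m-1}\notin L(v)$.

**Fact 5.1.** *A coloring of $u$ and $v$ from their lists extends to the conductor unless $u$ has color $c_0$ and $v$ has color $c_m$, in which case it does not.*

*Proof.* If $u$ does not have color $c_0$, give each $w_i$ the color $c_{i-1}$. If $v$ does not have color $c_m$, give each $w_i$ the color $c_i$. If $u$ has color $c_0$, then each $w_i$ is forced to take $c_i$, so $v$ cannot have color $c_m$. ∎

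We *encode* a formula from Fact 2.1(d) as follows. Each variable becomes a vertex with list $\{\top,\bot\}$, and each clause becomes a vertex with list $\{1,2,3\}$. For the $j$-th literal of each clause, add a conductor from its variable to the clause. Its sequence starts with the truth value $\sigma$ that falsifies the literal, and ends with $j$. By Fact 5.1, the resulting instance is colorable exactly when the formula is satisfiable. We will use two choices of sequences.

**Definition 5.1.** A graph $G_0$ with lists $L$ from $[4]$ is *segmented* if it is bipartite and has matchings $E_X$ and $E_Y$ such that:

- both ends of each edge of $E_X$ have list $\{1,2\}$;
- both ends of each edge of $E_Y$ have list $\{3,4\}$;
- deleting the edges of either one of the two matchings leaves components with at most $40$ vertices.

**Fact 5.2.** *Colorability of segmented instances is NP-hard, and there are arbitrarily large segmented minimal $4$-obstructions.*

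*Proof.* Encode a formula with $\{\top,\bot\}=\{1,2\}$ and the sequences
$$(\sigma,4,1,2,1,3,4,3,4,j).$$
All conductors have even length, so the graph is bipartite. In each conductor, put $w_3w_4$ in $E_X$ and $w_6w_7$ in $E_Y$. Deleting either matching cuts every conductor, and leaves components with at most $1+4\cdot9$ vertices.

For the second claim, take a single conductor whose sequence $c_0,\dots,c_{6n}$ repeats $1,2,1,3,4,3$ periodically. Give both its ends the list $\{1\}$. Put $w_iw_{i+1}$ in $E_X$ when $i\equiv1\pmod 6$, and in $E_Y$ when $i\equiv4\pmod 6$. This instance is not colorable. After deleting any vertex it is colorable: use $c_i$ on each $w_i$ before the gap, and $c_{i-1}$ on each $w_i$ after it. ∎

Next we remove the lists. Say that a graph $G$ *represents* $(G_0,L)$ if:

- $V(G_0)\subseteq V(G)$;
- $G$ is $4$-colorable exactly when $(G_0,L)$ is colorable;
- for each $u\in V(G_0)$, the graph $G-u$ is $4$-colorable whenever $(G_0-u,L)$ is colorable.

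We will use the following observation, which holds because paths have maximum degree two.

$(\ast)$ *If $X$ is complete to $Y$, then an induced path that meets both sets has at most four vertices in $X\cup Y$.*

**Lemma 5.1.** *There is a constant $t_1$ such that from every segmented instance one can compute in polynomial time a $(P_{t_1},K_3)$-free graph that represents it.*

*Proof.* Let $J$ be a triangle-free graph that is not $4$-colorable and has as few edges as possible, and let $ab$ be an edge of $J$. Then $J-ab$ is $4$-colorable, and $a,b$ have the same color in each of its $4$-colorings. Also, $a$ and $b$ have no common neighbor. To *link* two vertices means to identify them with $a$ and $b$ in a new copy of $J-ab$.

Build a fixed graph $A$ from eight *terminals* $h_c^i$, where $c\in[4]$ and $i\in\{0,1\}$. Link $h_c^0$ to $h_c^1$ for each $c$. For each $c<d$, link $h_c^0$ to a new vertex, and make that vertex adjacent to $h_d^0$. The graph $A$ is triangle-free and $4$-colorable, and its terminals are pairwise non-adjacent. Up to renaming colors, every $4$-coloring of $A$ gives $h_c^i$ the color $c$.

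Let $U_0,U_1$ be the sides of $G_0$. Let $X$ be the set of ends of $E_X$ in $U_0$, and let $Y$ be the set of ends of $E_Y$ in $U_1$. Form $G$ from $G_0+A$ by making $X$ complete to $Y$, and joining each $v\in U_i$ to $h_c^i$ for every $c\in[4]\setminus L(v)$.

The terminals enforce the lists, and the edges between $X$ and $Y$ join disjoint lists. So $G$ represents $(G_0,L)$. The graph $G-V(A)$ is bipartite, and each terminal has neighbors in only one of its sides. So $G$ is triangle-free.

Take an induced path in $G$. Delete its vertices in $A$ and, if it meets both $X$ and $Y$, its vertices in $X\cup Y$. By $(\ast)$, at most $|V(A)|+4$ vertices are deleted. Each remaining subpath avoids $X$ or $Y$, so it lies in a component of $G_0-E_X$ or $G_0-E_Y$. Its length is therefore bounded. ∎

**Lemma 5.2.** *There is a constant $t_2$ such that from every segmented instance one can compute in polynomial time a $P_{t_2}$-free graph $G$ that represents it, and in which every connected $(K_3,P_6)$-free induced subgraph is a tailed biclique.*

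*Proof.* A *wire* between vertices $s_0$ and $s_3$ consists of new vertices $s_1,s_2$ and three new triangles $T_1,T_2,T_3$, where $T_i$ is complete to $\{s_{i-1},s_i\}$. A $4$-coloring of the two ends extends to the wire exactly when their colors are equal. If one end is deleted, every color of the other end extends.

Construct $G$ from the set $V(G_0)$, initially with no edges, as follows.

1. For each edge $e=uv$ of $G_0$, add a new edge $e_ue_v$. Wire $e_u$ to $u$, and $e_v$ to $v$.
2. For each $v\in V(G_0)$ and $c\in[4]\setminus L(v)$, add a new edge. Wire one end to $v$, and the other to a new vertex $z_{v,c}$.
3. Let $Z_c$ consist of all vertices $z_{v,c}$ and one further new vertex. Make $Z_1,\dots,Z_4$ pairwise complete, and let $Z$ be their union.
4. Let $X$ be the set of ends of the edges $e_ue_v$ with $e\in E_X$, and define $Y$ likewise from $E_Y$. Make $X$ complete to $Y$.

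*Representation.* In any $4$-coloring we may assume that $Z_c$ has color $c$. Step 2 then enforces the lists, and step 1 enforces the edges of $G_0$. Step 4 adds no constraint, because $X$ only receives colors $1,2$ and $Y$ only receives colors $3,4$.

If $u\in V(G_0)$ is deleted, each vertex that was wired to $u$ can be colored freely. Give it a color different from that of its partner on the new edge, choosing from $\{1,2\}$ in $X$ and from $\{3,4\}$ in $Y$. Thus $G$ represents $(G_0,L)$.

*Induced paths.* An induced path that uses an edge inside $Z$ has at most four vertices in $Z$, since every vertex of $Z$ is adjacent to an end of that edge. Together with $(\ast)$, this shows that deleting at most eight vertices from an induced path leaves subpaths that avoid $X$ or $Y$ and use no edge inside $Z$. Removing $X$ or $Y$ from $G$, along with all edges inside $Z$, leaves components of bounded size by Definition 5.1. So induced paths have bounded length.

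*Small subgraphs.* Let $K$ be a connected $(K_3,P_6)$-free induced subgraph of $G$. If $K$ has two vertices of some $T_i$, then it has no other vertex of $T_i\cup\{s_{i-1},s_i\}$, so $K$ is an edge.

Otherwise, $K$ is an induced subgraph of the graph $G^\circ$ obtained by replacing each triangle of each wire with one vertex. Call $Z$, $X\cup Y$, and each single vertex of $G_0$ a *site*. The graph $G^\circ$ consists of the sites, joined by paths of length at least six whose interior vertices have degree two. Each such path joins two different sites. Each vertex of $Z\cup X\cup Y$ is an end of at most one of them.

As $K$ is $P_6$-free, it contains none of these paths in full, so it meets at most one site. If it meets none, it is a path. If it meets a vertex of $G_0$, it is a path or a subdivided star. Otherwise it consists of a connected triangle-free induced subgraph of $G[Z]$ or $G[X\cup Y]$, with at most one pendant path at each vertex. Such a subgraph is a single vertex or is complete bipartite. Hence $K$ is a tailed biclique. ∎

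The last construction is dense.

**Lemma 5.3.** *List $29$-Coloring is NP-hard on $(P_4+P_2,\ K_{1,3}+P_2,\ C_4+P_2)$-free graphs, and on $(P_4+P_2,\ S,\ Q)$-free graphs. Both classes are $P_7$-free.*

*Proof.* The last claim holds because $P_7$ contains $P_4+P_2$.

Encode a formula, now using $\top$ and $\bot$ as colors distinct from $1,2,3$. Number the two occurrences of each literal by $i\in\{1,2\}$. An occurrence has *type* $\tau=(\sigma,i,j)$, and its conductor has the sequence $(\sigma,d_\tau,d'_\tau,j)$, where $d_\tau$ and $d_\tau'$ are colors reserved for this type. There are $12$ types, so we use $29$ colors. Call the resulting instance $(G_0,L)$.

Let $\lambda(v)$ be either $L(v)$ (*version 1*), or $L(v)$ with $\top$ and $\bot$ identified to one symbol $\star$ (*version 2*). Form $G$ from $G_0$ by joining all pairs $u,v$ with $\lambda(u)\cap\lambda(v)=\emptyset$. Such vertices have disjoint lists, so colorability is unchanged.

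Consider the family of distinct sets $\lambda(v)$. A *cycle* in it is a cyclic sequence of at least two distinct sets, with consecutive sets sharing elements that can be chosen pairwise distinct. A cycle must pass through all three sets of at least two types, so it has length at least six. The absence of cycles of lengths two, three and four gives:

- (i) two distinct sets share at most one element, and if they share $c$, then every set meeting both contains $c$;
- (ii) at most one set meets both of two given disjoint sets.

Put $V_c=\{v: c\in\lambda(v)\}$. This set induces the same graph in $G$ as in $G_0$. Its components are single edges, except in two cases. For $c\in\{\top,\bot\}$ they are stars with two leaves, and for $c=\star$ they are stars with four leaves. These stars are centered at variables, and the leaves of one star have distinct sets $\lambda$.

Let $pq$ be an edge of $G$, and let $N$ be the set of other vertices adjacent to neither $p$ nor $q$. For $v\in N$, the set $\lambda(v)$ meets both $\lambda(p)$ and $\lambda(q)$. If these two sets are disjoint, then by (ii) all vertices of $N$ have the same set, so $N$ is independent. Otherwise $pq$ is an edge of $G_0$, the sets $\lambda(p)$ and $\lambda(q)$ are distinct, and (i) gives $N\cup\{p,q\}\subseteq V_c$ for some $c$.

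It follows that both versions are $(P_4+P_2)$-free. Version 1 also contains neither $K_{1,3}+P_2$ nor $C_4+P_2$.

Suppose that version 2 contains $S$ or $Q$, with vertices named as in Section 2. The path $aba'$ is anticomplete to the edge $pq$. So these five vertices lie in $V_\star$, the vertex $b$ is a variable, and $p$ belongs to a different star from $b$. As $z$ has neighbors in both stars, $\star\notin\lambda(z)$.

Since $\lambda(b)=\{\star\}$, the vertex $z$ is adjacent to $b$, which rules out $Q$. By (i), $\lambda(z)$ is disjoint from $\lambda(a)$ or from $\lambda(a')$. So $z$ is adjacent to $a$ or $a'$, which rules out $S$. ∎

## 6. The classification: proofs of Theorems 1.1 and 1.2

Put $t_0=\max\{t_1,t_2,7\}$.

*Proof of Theorem 1.1.* Part 1 follows from Fact 2.1(b) and Lemma 4.4.

For part 2, membership in NP is clear. Let $F$ be an induced subgraph of no $rP_3$ and no $M_r$. By Lemma 2.1, one of the following cases applies.

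- $F$ contains $K_3$. Use Fact 5.2 and Lemma 5.1.
- $F$ contains $P_6$. Use Fact 2.1(c).
- $F$ is $(K_3,P_6)$-free and has a component that is not a tailed biclique. Use Fact 5.2 and Lemma 5.2.
- $F$ contains $P_4+P_2$, $K_{1,3}+P_2$, $C_4+P_2$, $S$ or $Q$. Use Lemma 5.3.

In each case the hard instances are $(P_{t_0},F)$-free and use at most $29$ colors. ∎

*Proof of Theorem 1.2.* The graph $D_r$ is an induced subgraph of $M_{2r}$. It is also induced in $H_{3r}$ by the vertices
$$a_1,\dots,a_r,\qquad b_{r+1},\dots,b_{2r},\qquad b_1,\qquad a_{2r},\qquad a_{2r+1},\dots,a_{3r}.$$
So part 1 follows from Theorem 1.3.

For part 2, let $F$ be an induced subgraph of no $D_r$. If $F$ contains $2P_2$, we use Fact 2.1(e), noting that $2P_2$-free graphs are $P_5$-free.

Otherwise $F$ contains none of the six graphs listed in Lemma 2.1, as each of them contains $2P_2$. By that lemma, some component of $F$ is not a tailed biclique. Take a segmented minimal obstruction $(G_0,L)$ from Fact 5.2. Represent it using Lemma 5.1 if $F$ contains a triangle, and using Lemma 5.2 if it does not.

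The resulting graph $G$ is $(P_{t_0},F)$-free and not $4$-colorable, while $G-u$ is $4$-colorable for every $u\in V(G_0)$. So $G$ has a $5$-vertex-critical induced subgraph, and every such subgraph contains $V(G_0)$. Since $G_0$ can be arbitrarily large, there are infinitely many of these subgraphs. ∎

Finally, each outcome of Theorem 1.3 is needed for $5$-vertex-critical graphs.

- There are such graphs of arbitrarily large girth [9], and these contain neither $H_3$ nor $M_2$.
- The graphs of Fact 2.1(e) contain neither $P_5$ nor $M_2$.
- Those obtained from Lemma 5.2 contain neither $P_{t_2}$ nor $H_4$, because $H_4$ is connected, $(K_3,P_6)$-free, and not a tailed biclique.
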